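\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\def\CC{\mathbb C}\def\NN{\mathbb N}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\KK{\mathbb K}\def\MM{\mathbb M}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cS{\mathcal S}\def\cU{\mathcal U}
\def\fg{\mathfrak g}\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fa{\mathfrak a}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\HC}{HC}\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\tr}{tr}
\def\fin{\mathrm{fin}}
\def\qed{\hfill\rule{5pt}{5pt}\medskip}
\def\proof{\noindent{\em Proof: }}

\title{Traces, Separation and\\ Primitive Ideals of Quantum Supergroups}
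\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be a basic classical Lie superalgebra and let $q$ not be a root of
unity. We prove that every primitive ideal of $\cU_q(\fg)$ is the annihilator of a
simple highest weight module, and that $\cU_q(\fg)$ satisfies the
Dixmier--Moeglin equivalence. Both results hold for the Drinfeld double of any
Nichols algebra of diagonal type with finitely many roots, none of which has
self-braiding $1$. They follow from a separation theorem for ideals, obtained
from twisted traces on Verma modules.
\end{abstract}

\section{Motivations}

The irreducible representations of a semisimple Lie algebra cannot be listed,
but their kernels in the enveloping algebra, the primitive ideals, can. That
classification starts from Duflo's theorem \cite{Duflo}: every primitive ideal
is the annihilator of a simple highest weight module. Musson extended the theorem
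to the classical simple Lie superalgebras \cite{Musson}. Joseph and Letzter
proved it for the generic quantum deformation of a semisimple Lie algebra
\cite{JL,Joseph}.

Arnaudon and Bauer \cite{AB} observed that it fails for the unrestricted
$\cU_q(osp(1|2))$ at a root of unity, because of the periodic representations.
It is natural to ask whether this is the only way in which it can fail for a
quantum supergroup.

The known proofs do not answer the question. Musson descends to the even part of
$\fg$, but outside type I the even part has no evident counterpart inside
$\cU_q(\fg)$. Joseph and Letzter go through the annihilators of Verma modules,
which they show to be generated by central elements. Lanzman \cite{Lanzman}
studied these annihilators for $\cU_q(osp(1|2n))$. When $\fg$ has isotropic
roots, however, the centre is too small at atypical weights for this route. We
know of no earlier treatment of the general case.

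We prove that Duflo's theorem holds for $\cU_q(\fg)$, for every basic classical
$\fg$ and every $q$ that is not a root of unity. We also prove the
Dixmier--Moeglin equivalence, which characterises primitive ideals among prime
ideals and which Bell and Leung \cite{BL} raised for noetherian Hopf algebras of
finite growth. The proof needs no case analysis. It applies to the generalised
quantum groups with finite root system of Heckenberger and Yamane \cite{HY},
with an arbitrary Cartan part, and this includes all multiparameter versions.
The precise statement is Theorem \ref{th:main}.

The idea of deducing Duflo's theorem from a separation theorem is Ginzburg's
\cite{Ginzburg}, and section \ref{s:ann} follows his outline. He relies on a
theorem of Gabber about enveloping algebras, which is not available here. Our
substitute, Theorem \ref{th:sep}, uses traces of intertwiners on Verma modules,
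as in \cite{EV}. Their role resembles that of asymptotic expansions in
Casselman's work \cite{Casselman}; see also \cite{ES} for twisted traces. In a
quantum group a dense set of twists is inner, and this shows that one fixed
central element kills the obstruction to separation. Tensor products then remove
that element, so the atypical central characters never have to be examined.

\section{Notations}

We work over $\CC$. Ideals are two-sided, and modules are not required to be
$\ZZ_2$-graded. We write $\Delta(u)=u_{(1)}\otimes u_{(2)}$ for a coproduct and
$S$ for the antipode.

Let $Q$ be a lattice with basis $\Pi_0=\{\alpha_1,\dots,\alpha_n\}$, let
$Q^+=\NN\Pi_0$, and let $|\eta|$ be the height of $\eta\in Q$. We fix a
bicharacter $\chi:Q\times Q\to\CC^*$ and set
\[
q_{ij}=\chi(\alpha_i,\alpha_j),\qquad q_\beta=\chi(\beta,\beta),\qquad
\sigma(\mu,\nu)=\chi(\mu,\nu)\chi(\nu,\mu).
\]
The order of $q_\beta$, possibly infinite, is $b_\beta$.

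A prime ideal $P$ of a noetherian algebra $A$ is {\em rational} if the Goldie
quotient ring $\Fr(A/P)$ has centre $\CC$. It is {\em locally closed} if it
differs from the intersection of the primes that strictly contain it. If $A$ has
countable dimension, then simple modules have only scalar endomorphisms, every
prime is an intersection of primitive ideals, and
\begin{equation}\label{eq:null}
\text{locally closed}\ \Rightarrow\ \text{primitive}\ \Rightarrow\ \text{rational};
\end{equation}
see \cite[II.7]{BG}.

\section{Definitions}\label{s:def}

The Drinfeld double $U(\chi)$ \cite{Hec,HY} is a $Q$-graded algebra. It is
generated by elements $E_i,F_i$ of degrees $\pm\alpha_i$, and by commuting
elements $K_\nu,L_\nu$ $(\nu\in Q)$ of degree $0$, multiplicative in $\nu$. We
write $K_i$ and $L_i$ when $\nu=\alpha_i$. For $a$ of degree $\gamma$, the
relations are
\[
K_\nu a=\chi(\nu,\gamma)aK_\nu,\qquad L_\nu a=\chi(\gamma,\nu)^{-1}aL_\nu,\qquad
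E_iF_j-F_jE_i=\delta_{ij}(K_i-L_i).
\]
One also divides by the radical of the Drinfeld pairing. This imposes all the
Serre relations, so that the $E_i$ and the $F_i$ generate Nichols algebras $U^+$
and $U^-$. The $K_\nu$ and $L_\nu$ are group-like, and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes L_i+1\otimes F_i.
\]
There is an anti-automorphism that exchanges $E_i$ and $F_i$ and fixes $K_\nu$
and $L_\nu$.

The degrees of the Poincar\'e--Birkhoff--Witt generators of $U^+$ form the set
$R^+$ of positive roots, and $R=R^+\cup-R^+$. Throughout the paper we assume:
\begin{equation}\label{eq:H}
R\text{ is finite, and }q_\beta\ne1\text{ for all }\beta\in R.
\end{equation}

To cover all the Cartan parts in use, put $e_i=E_i$, $f_i=F_iL_i^{-1}$ and
$T_i=K_iL_i^{-1}$. A {\em Cartan group} is a finitely generated abelian group $G$
with a homomorphism $g\mapsto g(\cdot)$ to $\Hom(Q,\CC^*)$, and with elements
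$T_i\in G$ such that $T_i(\cdot)=\sigma(\alpha_i,\cdot)$. The algebra $\cU_G$ is
generated by $G$, the $e_i$ and the $f_i$. Its relations are
\[
ge_ig^{-1}=g(\alpha_i)e_i,\qquad gf_ig^{-1}=g(\alpha_i)^{-1}f_i,\qquad
e_if_j-q_{ij}^{-1}f_je_i=\delta_{ij}(T_i-1),
\]
together with those that hold among the $e_i$, and among the $f_i$, in $U(\chi)$.

For $G=Q$ this is a subalgebra of $U(\chi)$. In general it is the quotient of
$\cU_{G\times Q}=\cU_Q\rtimes G$ obtained by identifying central group elements
with $1$. So there is a triangular decomposition
$\cU_G=\cU^-\otimes\CC[G]\otimes\cU^+$, and a Harish-Chandra projection $\HC$
onto $\CC[G]$. We set $\fn_k=\bigoplus_{|\eta|\ge k}\cU^+_\eta$ and $\fn=\fn_1$.

A character $\lambda$ of $G$ defines a $Q$-graded Verma module $M(\lambda)$. Let
$L(\lambda)$ be its quotient by the largest proper graded submodule. Any nonzero
vector of $L(\lambda)$ is sent to the highest weight vector by an element of
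$\cU^+$, as one sees by looking at a component of lowest height. So $L(\lambda)$
is simple, and it stays simple if $G$ is replaced by a subgroup containing the
$T_i$.

The double $U(\chi)$ is itself of the form $\cU_G$. So is the quantum
deformation $\cU_q(\fg)$ of a basic classical Lie superalgebra \cite{Yamane}.
There one takes $q_{ij}=(-1)^{p_ip_j}q^{(\alpha_i,\alpha_j)}$, where $p_i$ is the
parity of $\alpha_i$. The group $G$ is the usual group of Cartan generators,
$T_i=k_i^2$, and $f_i$ is proportional to the usual lowering operator times
$k_i$. Assume that $q$ is not a root of unity, and for $D(2,1;\alpha)$ assume the
same of $q^\alpha$ and $q^{1+\alpha}$. Then $R$ consists of the roots of $\fg$
that are not twice a root, and (\ref{eq:H}) holds; see \cite{Yamane} and
\cite[Example 1.1]{BY}. The freedom in $G$ covers $gl(m|n)$, $sl(n|n)$ and
$psl(n|n)$.

\section{Foundations}

We use three known facts, which come from \cite{Hec} and \cite{HY}.

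\medskip\noindent{\bf (F1)} With $y^\nu$ a formal exponential, and
$y^{-b_\beta\beta}=0$ if $b_\beta=\infty$, the character of $U^-$ is
\[
D=\prod_{\beta\in R^+}\frac{1-y^{-b_\beta\beta}}{1-y^{-\beta}}.
\]
Two root vectors $q$-commute up to products of the root vectors lying between
them. Hence the filtration of \cite{DK} degenerates $\cU_G$ to an algebra
generated by $G$ and finitely many $q$-commuting elements, and $\cU_G$ is
noetherian.

\medskip\noindent{\bf (F2)} The {\em reflection} of a basis $\Pi$ of $Q$ at
$\beta\in\Pi$ replaces $\beta$ by $-\beta$ and every other $\alpha\in\Pi$ by
$\alpha+m\beta$. Here $m\ge0$ is the least integer such that $m+1=b_\beta$ or
$q_\beta^m\sigma(\alpha,\beta)=1$. The bases obtained from $\Pi_0$ by repeated
reflections are called {\em root bases}. Their union is $R$, and $-\Pi_0$ is one
of them. Each root base $\Pi$ satisfies $R\subset\NN\Pi\cup-\NN\Pi$, and the
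reflection at $\beta$ changes the set of positive roots only by replacing $\beta$
by $-\beta$. By the Lusztig isomorphisms, $U(\chi)$ has for each root base $\Pi$
a presentation as in section \ref{s:def}, with the same $K_\nu,L_\nu$ and with
generators $E_\beta,F_\beta$ of degrees $\pm\beta$, $\beta\in\Pi$.

\medskip\noindent{\bf (F3)} Let $\rho$ be the character of $Q$ with
$\rho(\alpha_i)=q_{ii}$. Up to a nonzero scalar, the Shapovalov pairing
$(x,x')\mapsto\HC(xx')$ on $U^+_\eta\times U^-_{-\eta}$ has determinant
\[
\prod_{\beta\in R^+}\ \prod_{0<t<b_\beta}
\bigl(\rho(\beta)K_\beta-q_\beta^tL_\beta\bigr)^{P(\eta,\beta,t)}.
\]
Here $P(\eta,\beta,t)$ counts the decompositions
$\eta=\sum_{\gamma\in R^+}m_\gamma\gamma$ with $0\le m_\gamma<b_\gamma$ and
$m_\beta\ge t$ \cite[Theorem 7.3]{HY}.

\medskip
Let $R_\infty$ be the set of roots with $b_\beta=\infty$. For $\beta\in R_\infty$,
(F2) shows that there is a linear form $\beta^\vee:Q\to\ZZ$ with
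\begin{equation}\label{eq:coroot}
\sigma(\nu,\beta)=q_\beta^{\langle\nu,\beta^\vee\rangle}.
\end{equation}
By (\ref{eq:coroot}), the map $s_\beta\nu=\nu-\langle\nu,\beta^\vee\rangle\beta$
preserves $\sigma$ and $\nu\mapsto q_\nu$. So it commutes with the reflections of
bases. It sends a root base containing $\beta$ to its reflection at $\beta$.
Hence it permutes the root bases and preserves $R$. Thus $R_\infty$ and its
coroots form an ordinary reduced root datum, with positive roots
$R_\infty^+=R_\infty\cap R^+$. Let $W$ be its Weyl group and $w_0$ the longest
element.

We now enlarge $Q$ to make $\sigma$ nondegenerate. Choose a character $\pi$ of
$Q$ with kernel $Q\cap\QQ R_\infty$, and $c\in\CC^*$ with no nonzero power in
$\pi(Q)$. Put $\Lambda=Q\oplus\ZZ\delta$ and, for $\gamma\in Q$,
\[
\chi(\delta,\gamma)=\pi(\gamma),\qquad\chi(\gamma,\delta)=1,\qquad
\chi(\delta,\delta)=c,\qquad\langle\delta,\beta^\vee\rangle=0.
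\]
Then (\ref{eq:coroot}) holds on $\Lambda$, and $W$ preserves $\sigma$. Suppose
$\sigma(\nu,\cdot)=1$. Pairing with $\delta$ gives $\nu\in\QQ R_\infty$, and then
(\ref{eq:coroot}) gives $\nu=0$. So $\sigma$ is nondegenerate on $\Lambda$. We
extend $\rho$ to $\Lambda$ arbitrarily.

Until section \ref{s:rep} we work with two algebras. The first is $U=\cU_\Gamma$,
where $\Gamma$ is the group of characters of $\Lambda$ generated by the
$K_\nu=\chi(\nu,\cdot)$ and $L_\nu=\chi(\cdot,\nu)^{-1}$, $\nu\in\Lambda$. It is
a Hopf algebra by the formulas of section \ref{s:def}, and (F1)--(F3) hold for
it. The second is its subalgebra $\cU=\cU_\Lambda$, generated by the $e_i$, the
$f_i$ and the $T_\nu=K_\nu L_\nu^{-1}$. Since
$\Delta(f_i)=f_i\otimes1+L_i^{-1}\otimes f_i$, we have
\[
\Delta(\cU)\subset U\otimes\cU,\qquad U=\bigoplus_{g\in\Gamma/\Lambda}\cU g.
\]
The Cartan parts are $U^0$ and $\cU^0$, and $Z$ is the centre of $\cU$. We
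identify $\cU^0$ with the ring $\CC[\Lambda]$ of formal exponentials by
\begin{equation}\label{eq:y}
y^\nu=\rho(\nu)^{-1}T_{-\nu}.
\end{equation}

An element $h\in U^0$ is a function on $\Lambda$. Call $\mu\in\Lambda$
{\em dominant} if $\langle\mu,\beta^\vee\rangle\ge0$ for all
$\beta\in R_\infty^+$. The dominant weights form a monoid that generates
$\Lambda$. By the independence of characters, a nonzero $h\in U^0$ does not
vanish identically on any translate of this monoid.

A subset of $\Lambda$ is {\em large} if, for some integer $m$ and some nonzero
$h\in\cU^0$, it contains all $\mu$ such that $h(\mu)\ne0$ and
$\langle\mu,\beta^\vee\rangle\ge m$ for all $\beta\in R^+_\infty$. Large sets are
nonempty. They are stable under finite intersections, translations and
$\mu\mapsto-w_0\mu$. A property holds for {\em generic} $\mu$ if it holds on a
large set.

\section{Reflections}

A {\em weight module} is a $\Lambda$-graded $U$-module such that $g\in\Gamma$
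acts in degree $\mu$ by $g(\mu)$. For $\mu\in\Lambda$, the modules $M(\mu)$ and
$L(\mu)$ are weight modules with top degree $\mu$. This section collects what we
need about the finite dimensional ones. The methods are those of \cite{AYY} and
of Kac's theory of typical modules \cite{Kac}.

\begin{prop}\label{p:fd}
\begin{itemize}
\item[(a)] The character of a finite dimensional weight module is $W$-invariant.
In particular $\mu$ is dominant if $L(\mu)$ is finite dimensional.
\item[(b)] $L(\mu)$ is finite dimensional if all the
$\langle\mu,\beta^\vee\rangle$, $\beta\in R_\infty^+$, are large enough.
\item[(c)] No nonzero element of $U$ kills all finite dimensional weight modules.
In particular $\HC$ is injective on $Z$.
\end{itemize}
\end{prop}
\proof Let $\beta$ belong to a root base $\Pi$. If $v$ has weight $\nu$ and
$E_\beta v=0$, then
\[
E_\beta F_\beta^kv=(1+q_\beta+\dots+q_\beta^{k-1})
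\bigl(\chi(\beta,\nu)q_\beta^{1-k}-\chi(\nu,\beta)^{-1}\bigr)F_\beta^{k-1}v.
\]
For $\beta\in R_\infty$ and $k\geq1$, the coefficient vanishes exactly when
$k=\langle\nu,\beta^\vee\rangle+1$. So the finite dimensional simple modules of
this rank one subalgebra have weights $\nu,\nu-\beta,\dots,s_\beta\nu$. This
gives (a).

Now let $v$ be a highest weight vector of $L(\mu)$ for $\Pi$. Then $F_\beta^kv=0$
as soon as the coefficient vanishes, since $L(\mu)$ is simple. Let $m$ be maximal
with $F_\beta^mv\ne0$. We get $m<b_\beta$ if $b_\beta$ is finite, and
$m=\langle\nu,\beta^\vee\rangle$ if $\beta\in R_\infty$ and this number is
nonnegative. Comparing weights shows that $F_\beta^mv$ is a highest weight vector
for the reflected base.

Follow a chain of reflections from $\Pi_0$ to $-\Pi_0$. At each step, let
$w\in W$ send $R_\infty^+$ to $R_\infty\cap\NN\Pi$. By induction the highest
weight for $\Pi$ differs from $w\mu$ by an amount bounded independently of $\mu$.
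So under the hypothesis of (b) the nonnegativity condition is always met. At the
end $L(\mu)$ has a lowest weight, and (b) follows.

For (c), write $0\ne u=\sum u_\eta$ with $u_\eta\in U^-U^0U^+_\eta$, and take
$\eta$ of minimal height with $u_\eta\ne0$. For $x'\in U^-_{-\eta}$ we have
$ux'\equiv u_\eta x'$ modulo $U\fn$. The determinants in (F3) are not zero
divisors in $U^0$. Using this twice, we find $x'\in U^-_{-\eta}$ with
$ux'\notin U\fn$, and then $x\in U^+$ with $\HC(xux')\ne0$. This function is
nonzero at some $\mu$ as in (b), and $u$ does not kill $L(\mu)$. Finally,
$z\in Z$ acts on $L(\mu)$ by the scalar $\HC(z)(\mu)$, so $\HC(z)=0$ forces
$z=0$ by the same argument. \qed

The group $W$ preserves $R$ and the $b_\beta$. Writing each factor of $D$
symmetrically, we find $\varrho\in\frac12Q$ such that $y^{-\varrho}D$ is
anti-invariant under $W$. Put $w\cdot\mu=w(\mu+\varrho)-\varrho$, and for
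$f\in\CC[\Lambda]$ put
\begin{equation}\label{eq:J}
J(f)=\sum_{w\in W}w(fD),\qquad\text{so that}\qquad
J(y^\mu)=D\sum_{w\in W}\det(w)\,y^{w\cdot\mu}.
\end{equation}

\begin{prop}\label{p:typ}
\begin{itemize}
\item[(a)] For generic $\mu$, we have $\ch L(\mu)=J(y^\mu)$, and $L(\mu)$ is
injective among locally finite weight modules.
\item[(b)] Let $b$ be a nonzero vector in a locally finite weight module $Y$.
There are a finite dimensional weight module $V$, a vector $v\in V$ and a
$U$-invariant functional $\tau$ on $V\otimes Y$ such that $\tau(v\otimes b)\ne0$.
\end{itemize}
\end{prop}
\proof For $\lambda\in\Lambda$ let $x_\lambda$ be the character
$\rho\,\sigma(\lambda,\cdot)$ of $\Lambda$. It determines $\lambda$. Call
$\lambda$ {\em atypical} if $x_\lambda(\beta)=q_\beta^t$ for some root $\beta$
with $b_\beta<\infty$ and some $0<t<b_\beta$. This depends only on the $W$-orbit
of $x_\lambda$, and generic weights are typical.

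We claim that if $L(\nu)$ occurs in $M(\lambda)$, then either both weights are
atypical, or both are typical and $x_\nu\in Wx_\lambda$. Let $\nu\ne\lambda$. By
(F3), the Jantzen sum formula for $M(\lambda)$ reads
\[
\sum_{i>0}\ch M(\lambda)^i=\sum_{(\beta,t)}
y^\lambda D\,\frac{y^{-t\beta}-y^{-b_\beta\beta}}{1-y^{-b_\beta\beta}},
\]
summed over $\beta\in R^+$ and $0<t<b_\beta$ with $x_\lambda(\beta)=q_\beta^t$.
So for one such pair, $L(\nu)$ occurs in some $M(\lambda')$ with
$\lambda'=\lambda-m\beta$, $m>0$ and $q_\beta^m=q_\beta^t$. If $b_\beta=\infty$,
then $x_{\lambda'}=x_\lambda\circ s_\beta$ by (\ref{eq:coroot}). Otherwise
$x_{\lambda'}(\beta)=q_\beta^{-t}$, so $\lambda$ and $\lambda'$ are both
atypical. The claim follows by induction on $|\lambda-\nu|$.

Let $\mu$ be generic. By the claim, $\ch L(\mu)=D\sum c_\nu y^\nu$ with
$c_\mu=1$, where $\nu$ runs over the weights with $x_\nu\in Wx_\mu$. There are at
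most $|W|$ of them. By Proposition \ref{p:fd}, $\sum c_\nu y^{\nu+\varrho}$ is
anti-invariant. Since $\mu+\varrho$ is regular, these weights are exactly the
$w\cdot\mu$, and $\ch L(\mu)=J(y^\mu)$. Among them only $\mu$ is dominant.

Consider an extension between $L(\mu)$ and a finite dimensional $L(\nu)$. Using
the duality given by the anti-automorphism, we may assume that the highest weight
of the quotient is not strictly lower than that of the submodule. Its highest
weight vector then lifts to a vector killed by $\fn$. If the extension does not
split, this vector generates it. Then $\nu\ne\mu$, and one of the two simple
modules occurs in the Verma module of the other. By the claim
$\nu=w\cdot\mu$ with $w\ne1$, which is not dominant. So all these extensions
split, and (a) follows by Zorn's lemma.

For (b), take $X=L(\mu)$ as in (a). The finite dimensional module $Ub$ embeds in
$X\otimes X^*\otimes Ub$. This last module is injective, by adjunction, so the
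embedding extends to $Y$. Take for $V$ its dual, and compose with evaluation.
\qed

\section{Commutations}

Let $V$ be a finite dimensional weight module and $B=V\otimes\cU$. It is a
$\cU$-bimodule, with $u(v\otimes a)u'=u_{(1)}v\otimes u_{(2)}au'$. It is also a
weight module, with
$\ad(u)(v\otimes a)=u_{(1)}v\otimes u_{(2)}aS(u_{(3)})$. For $b\in B$ of total
degree $\gamma$, we have $T_\nu bT_{-\nu}=\sigma(\nu,\gamma)b$ and
\begin{equation}\label{eq:ad}
\ad(E_i)b=e_ib-\chi(\alpha_i,\gamma)be_i,\qquad
\ad(F_i)b=\chi(\gamma,\alpha_i)^{-1}f_ib-bf_i.
\end{equation}
So every sub-bimodule of $B$ is graded and stable under $\ad(U)$. This applies in
particular to the ideals of $\cU$.

Let $\cF$ be the subalgebra of $\ad$-finite elements of $\cU$, and put
$B^\fin=V\otimes\cF$. The invariants of $\cF$ form $Z$. The multiplication
$B^\fin\otimes\cF\to B^\fin$ is $U$-linear. The next proposition is the standard
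construction of \cite{Drinfeld,JL}, adapted to our setting.

\begin{prop}\label{p:L}
\begin{itemize}
\item[(a)] Let $X$ be a finite dimensional weight module, with projectors $p_\nu$
on its weight spaces. There is an element
\[
\cL_X=A_+\Bigl(\sum_\nu p_\nu\otimes T_\nu\Bigr)A_-\ \in\ \End(X)\otimes\cU
\]
that commutes with $\Delta(U)$, where
$A_\pm\in1+\sum_{0\ne\eta\in Q^+}\End(X)_{\pm\eta}\otimes\cU^\mp_{\mp\eta}$.
\item[(b)] If $L(\mu)$ is finite dimensional, then $T_{-\mu}\in\cF$, and
$\ad(U)T_{-\mu}$ contains a central element $z_\mu$ with $\HC(z_\mu)=\ch L(\mu)$.
\item[(c)] For every $b\in B$, we have $bT_{-\mu}\in B^\fin$ for generic $\mu$.
\end{itemize}
\end{prop}
\proof Let $\Theta\in\prod_\eta U^-_{-\eta}\otimes U^+_\eta$ be the quasi
$R$-matrix of the double \cite{AY}. Finite dimensional weight modules are braided
by $x\otimes x'\mapsto\chi(\nu',\nu)^{-1}\Theta(x'\otimes x)$, for $x$ and $x'$
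of weights $\nu$ and $\nu'$. The inverse of the double braiding of $X$ with
another module is the action of
\[
\cL_X=\Bigl(\sum p_\nu\otimes L_\nu^{-1}\Bigr)\Theta_{21}^{-1}
\Bigl(\sum p_\nu\otimes K_\nu\Bigr)\Theta^{-1}.
\]
This commutes with $\Delta(U)$ by Proposition \ref{p:fd}(c). Moving the first
factor past $\Theta_{21}^{-1}$ gives the form stated in (a).

It follows that $\ell(\xi\otimes x)=(\xi\otimes1)\cL_X(x\otimes1)$ defines a
$U$-linear map $\ell:X^*\otimes X\to\cU$. Let $(x_j)$ be a basis of $X$ with
weights $\nu_j$, and $(\xi_j)$ the dual basis. One checks on $E_i$ and $F_i$ that
$\sum\rho(\nu_j)\xi_j\otimes x_j$ is invariant. Its image under $\ell$ is
central, and has Harish-Chandra projection $\sum\rho(\nu_j)T_{\nu_j}$.

For $X=L(\mu)^*$ this projection is $\ch L(\mu)$, by (\ref{eq:y}). Let $x$ be the
lowest weight vector of $X$ and $\xi$ its dual vector. Then $\xi\otimes x$
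generates $X^*\otimes X$, and $\ell(\xi\otimes x)=T_{-\mu}$. This proves (b).

For (c) we may take $V=\CC$. The elements with the required property span a
subalgebra. Indeed, for homogeneous $a$ and $a'$, the element $aa'T_{-\mu}$ is
proportional to $(aT_{-\mu_1})(a'T_{\mu_1-\mu})$. This subalgebra contains the
$T_\nu$ by (b). It contains $e_i$ and $f_i$, because $\ad(E_i)T_{-\mu}$ and
$\ad(F_i)T_{-\mu}$ are nonzero multiples of $e_iT_{-\mu}$ and $f_iT_{-\mu}$ when
$\sigma(\mu,\alpha_i)\ne1$. \qed

The image of $\HC$ on the centre is described in \cite{BY}. We need only one
central element, with the following two properties.

\begin{prop}\label{p:zeta}
There is a nonzero $\zeta\in Z$ such that
$\HC(\zeta)\,\CC[\Lambda]^W\subset\HC(Z)$, and such that
$\zeta\in\sum_{\mu\in\Omega}Zz_\mu$ for every large set $\Omega$ on which the
$z_\mu$ are defined.
\end{prop}
\proof By the independence of the automorphisms $w\in W$, there are finitely many
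$a_s,a'_s\in\CC[\Lambda]$ such that $\sum_sa_s\,w(a'_s)$ vanishes for $w\ne1$ and
equals some $c\ne0$ for $w=1$. For all $f\in\CC[\Lambda]$ and $\mu\in\Lambda$,
(\ref{eq:J}) then gives
\begin{equation}\label{eq:galois}
\sum_sJ(a_sfy^\mu)\,J(a'_sy^{-\mu})=\sum_{w\in W}w(fcD^2).
\end{equation}
Fix $f$ and $\Omega$, and take $\mu$ generic. By Proposition \ref{p:typ}, each
$J(a_sfy^\mu)$ is a linear combination of the $\HC(z_{\mu'})$ with
$\mu'\in\Omega$. So is each $J(a'_sy^{-\mu})$, since
$J(y^\nu)=\pm J(y^{w_0\cdot\nu})$.

The right side of (\ref{eq:galois}) does not depend on $\mu$ or $\Omega$. It
therefore lies in $\HC(\sum_{\mu'\in\Omega}Zz_{\mu'})$ for every $\Omega$. It is
$\CC[\Lambda]^W$-linear in $f$, and it is nonzero for some $f$, again by the
independence of automorphisms. For this $f$, let $\zeta$ be its preimage in $Z$.
\qed

\section{Functions}

We attach to each element of $B_0$, the degree zero part of $B$, a function of a
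weight and of a formal twist $t$.

Let $\cO=\CC[[t_1,\dots,t_n]]$, with maximal ideal $\fm$ and monomials $t^\eta$,
$\eta\in Q^+$. For $\nu\in\Lambda$, let $\gamma_\nu$ be the automorphism
$t^\eta\mapsto\sigma(\nu,\eta)^{-1}t^\eta$ of $\cO$. Tensor products with $\cO$
are not completed. Let $C\subset\cO\otimes B_0$ be the $\cO$-span of the twisted
commutators
\begin{equation}\label{eq:comm}
ce_i-t_ie_ic\quad(c\in B_{-\alpha_i}),\qquad\qquad
f_ic-t_icf_i\quad(c\in B_{\alpha_i}).
\end{equation}

\begin{prop}\label{p:trace}
There are a nonzero $s\in\cU^0$ and an $\cO$-linear map
\[
\Psi:\cO\otimes B_0\longrightarrow\cE=\cO\otimes V_0\otimes s^{-1}\cU^0
\]
with kernel $C$, such that for $b\in B_0$:
\begin{itemize}
\item[(i)] $\Psi(bz)=\HC(z)\Psi(b)$ for $z\in Z$;
\item[(ii)] $\Psi(bT_\nu)=T_\nu\,\gamma_\nu\Psi(b)$;
\item[(iii)] $\Psi(b)\in\fm^k\cE$ if $b\in B\fn_k$.
\end{itemize}
\end{prop}
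\proof Let $\KK$ be the fraction field of $\cU^0$. Let
$\MM=(\cU/\cU\fn)\otimes_{\cU^0}\KK$ be the generic Verma module, with generator
$m_0$ in degree $0$, and let $p:\MM\to\KK$ be the coefficient of $m_0$.

The coproduct of $f_i$ shows that $V\otimes\cU^-m_0$ is a free $\cU^-$-module on
$V\otimes m_0$. So the quotient of $V\otimes\MM$ by $\sum f_i(V\otimes\MM)$ is
$V\otimes\KK$. Let $\varphi:V\otimes\MM\to V_0\otimes\KK$ be the projection to
the degree zero part of this quotient. The Shapovalov pairing is nondegenerate
over $\KK$, so there is a unique $\KK$-linear graded map
$\Phi:V\otimes\MM\to V_0\otimes\MM$ with
\[
p\bigl(u\Phi(x)\bigr)=\varphi(ux)\qquad(u\in\cU^+,\ x\in V\otimes\MM).
\]
Here $V_0$ is only a multiplicity space. By the triangular decomposition the
identity holds for all $u\in\cU$, so $\Phi$ is $\cU$-linear. Also
$\Phi(v\otimes m_0)=v\otimes m_0$ for $v\in V_0$.

An element $b\in B_0$ maps $\MM$ to $V\otimes\MM$, preserving degrees. Put
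\[
\Psi(b)=\sum_{\eta\in Q^+}t^\eta\,\tr_{\MM_{-\eta}}(\Phi\circ b).
\]
There is a finite dimensional $\CC$-subspace $E\subset\KK$ with
$\Phi(V\otimes m_0)\subset V_0\otimes\cU^-m_0E$. By $\cU^-$-linearity,
$\Phi(V\otimes\cU^-m_0)$ lies in the same space. For each $a\in\cU$ there is a
finite dimensional $E_a\subset\cU^0$ with $a\,\cU^-m_0\subset\cU^-m_0E_a$, as one
sees on the generators. So the coefficients of $\Psi(b)$ lie in a finite
dimensional subspace of $V_0\otimes s^{-1}\cU^0$, where $s$ is a common
denominator for $E$. Thus $\Psi(b)\in\cE$.

Properties (i)--(iii) follow from the actions of $z$, $T_\nu$ and $\fn_k$ on
$\MM_{-\eta}$. Cyclicity of the trace gives $\Psi(C)=0$. For $v\in V_0$ we have
$\Psi(v\otimes T_\nu)\equiv v\otimes T_\nu$ modulo $\fm$, so $\Psi$ is injective
on $\cO\otimes V_0\otimes\cU^0$. It remains to show that
\begin{equation}\label{eq:span}
\cO\otimes B_0=\cO\otimes V_0\otimes\cU^0+C.
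\end{equation}

The space $B_0$ is the sum of the finite dimensional spaces
$Y=V_{\eta-\eta'}\otimes\cU^-_{-\eta}T_\nu\,\cU^+_{\eta'}$. We use induction on
$d=|\eta|+|\eta'|$. Let $d>0$, and compute modulo $C$ and the terms with smaller
$d$. If $\eta'\ne0$, then $Y$ is spanned by elements $ce_i$, and
$ce_i\equiv t_ie_ic\in t_iY$. If $\eta'=0$, then $Y$ is spanned by elements
$f_ic$, and $f_ic\equiv t_icf_i\in t_iY$. In both cases the image of
$\cO\otimes Y$ equals the image of $\fm\otimes Y$. By Nakayama's lemma this image
is zero, which proves (\ref{eq:span}). \qed

\section{Separations}

For a sub-bimodule $N$ of $B=V\otimes\cU$, put
\[
\overline N=\bigcap_k\,(N+B\fn_k),\qquad N^\fin=N\cap B^\fin.
\]
For each $u\in\cU$ there is an integer $m$ with $\fn_{k+m}u\subset\cU\fn_k$ for
all $k$. So $\overline N$ is again a sub-bimodule.

\begin{prop}\label{p:van}
Let $b\in\overline N$ have degree zero. Then, for generic $\mu$,
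\[
b\,\zeta\,T_{-\mu}\ \in\ N^\fin+\sum_i\ad(E_i)B^\fin+\sum_i\ad(F_i)B^\fin.
\]
\end{prop}
\proof The module $\cE$ is finitely generated over the noetherian ring
$\cS=\cO\otimes\CC[\Lambda]^W$. Put
\[
\cN=\cS\,\Psi(N_0),\qquad\cK=\bigcap_k\fm^k(\cE/\cN).
\]
By (iii), the class of $\Psi(b)$ lies in $\cK$. We show that $\cK=0$.

By Krull's intersection theorem, $\cK$ is killed by some $1-r$ with
$r\in\fm\cS$. By (ii), the bijections $T_\nu\gamma_\nu$ of $\cE$ preserve $\cN$,
so they act on $\cK$. They are $\gamma_\nu$-semilinear over $\cS$, so the
annihilator of $\cK$ in $\cS$ is stable under all the $\gamma_\nu$.

Choose a finite dimensional subspace $E\subset\CC[\Lambda]^W$ with
$1-r\in\cO\otimes E$. Let $\fa$ be the part of the annihilator that lies in
$\cO\otimes E$. As $\sigma$ is nondegenerate, the $\gamma_\nu$ act on distinct
monomials $t^\eta$ by distinct characters of $\Lambda$. Hence, modulo any
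$\fm^k$, the space $\fa$ contains the constant term of $1-r$, which is $1$. But
$\fa$ is a submodule of a finitely generated $\cO$-module, so it is
$\fm$-adically closed. Thus $1\in\fa$ and $\cK=0$.

We now have $\Psi(b)\in\cN$. By (i) and Proposition \ref{p:zeta},
$\Psi(b\zeta)\in\cO\,\Psi(N_0)$. Since $\Psi$ has kernel $C$, we get
$b\zeta\in\cO\otimes N_0+C$. This says that a finite linear system with
coefficients in $\CC[t]$ has a solution in $\cO$. So it has one in $\CC(t)$.
Hence there is a nonzero polynomial $g(t)$ such that $g(t)\,b\zeta$ is a
$\CC[t]$-linear combination of finitely many elements of $N_0$ and finitely many
commutators (\ref{eq:comm}).

Substitute $t_i=q_{ii}\sigma(\mu,\alpha_i)$ and multiply on the right by
$T_{-\mu}$. By (\ref{eq:ad}),
\[
(ce_i-t_ie_ic)T_{-\mu}=-t_i\ad(E_i)(cT_{-\mu}),\qquad
(f_ic-t_icf_i)T_{-\mu}=q_{ii}\ad(F_i)(cT_{-\mu}).
\]
For generic $\mu$ the value of $g$ is nonzero. By Proposition \ref{p:L}(c), the
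finitely many elements of $B$ involved are sent into $B^\fin$ by $T_{-\mu}$.
\qed

\begin{theo}\label{th:sep}
Every sub-bimodule $N$ of $V\otimes\cU$ satisfies $\overline N=N$. In particular,
every ideal $I$ of $\cU$ satisfies
\[
I=\bigcap_k\,(I+\cU\fn_k).
\]
\end{theo}
\proof We first show that, for all $V$ and $N$,
\begin{equation}\label{eq:almost}
\overline N\zeta^2\subset N.
\end{equation}
Suppose that $b\in\overline N$ and $b\zeta^2\notin N$. After multiplying $b$ by
some $T_{-\mu}$, we may assume $b\in B^\fin$. Apply Proposition \ref{p:typ}(b) to
the class of $b\zeta^2$ in $B^\fin/N^\fin$. It gives a module $V'$, a vector
$v\in V'$ and an invariant functional $\tau$. Replace $V$, $N$, $b$ by
$V'\otimes V$, $V'\otimes N$, $v\otimes b$. Then $\tau$ is an invariant
functional on $B^\fin$ that vanishes on $N^\fin$, and $\tau(b\zeta^2)\ne0$.

Let $Y=\ad(U)b$, a finite dimensional subspace of $\overline N$. Apply
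Proposition \ref{p:van} to a basis of $Y_0$. We obtain a large set $\Omega$ such
that, for $\mu\in\Omega$, every invariant functional vanishing on $N^\fin$
vanishes on $Y\zeta T_{-\mu}$. (Components of nonzero degree are killed by
invariance.) This applies to $\tau(\,\cdot\,z)$ for every $z\in Z$.

The functional $b'\otimes a\mapsto\tau(b'\zeta az)$ on
$Y\otimes\ad(U)T_{-\mu}$ is invariant. It vanishes on $Y\otimes T_{-\mu}$, which
generates this module, so it is zero. In particular $\tau(b\zeta z_\mu z)=0$ for
all $\mu\in\Omega$ and $z\in Z$. Proposition \ref{p:zeta} now gives
$\tau(b\zeta^2)=0$, a contradiction. This proves (\ref{eq:almost}).

Next we remove the factor $z=\zeta^2$. Let $X$ be a finite dimensional weight
module and $B'=V\otimes X\otimes\cU$. For $x\in X$ put
\[
(v\otimes a)*x=v\otimes a_{(1)}x\otimes a_{(2)}\in B'.
\]
This defines a bijection $B\otimes X\to B'$, and for $u\in\cU$ we have
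\[
u(b*x)=(ub)*x,\qquad (b*x)u=(bu_{(2)})*\bigl(S^{-1}(u_{(1)})x\bigr).
\]
So $N*X$ is a sub-bimodule of $B'$. Some $\fn_m$ kills $X$, and then
$(B\fn_{k+m})*X\subset B'\fn_k$. Hence $\overline N*X\subset\overline{N*X}$.

Let $b\in\overline N$. Applying (\ref{eq:almost}) to $N*X$ gives
$bz_{(2)}\otimes S^{-1}(z_{(1)})x\in N\otimes X$ for all $X$ and all $x\in X$. By
Proposition \ref{p:fd}(c), it follows that
$bz_{(2)}\otimes z_{(1)}\in N\otimes U$. Applying $\Delta$ to the second factor,
we get
\[
bz_{(3)}\otimes z_{(1)}\otimes z_{(2)}\in N\otimes U\otimes U.
\]
Now multiply the first factor on the right by $S^{-1}$ of the third, inside
$V\otimes U$. The result is $b\otimes z\in NU\otimes U$. We have $z\ne0$ because
$\HC(z)\ne0$. So $b\in NU\cap B$, and this intersection is $N$ because
$U=\bigoplus\cU g$. \qed

\section{Annihilations}\label{s:ann}

In this section $\lambda$ is an arbitrary character of the Cartan group $\Lambda$
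of $\cU$.

\begin{prop}\label{p:duflo}
Let $I$ be a rational prime ideal of $\cU$.
\begin{itemize}
\item[(a)] For every finite dimensional weight module $X$, there is a nonzero
polynomial $p$ with $p(\cL_X)\in\End(X)\otimes I$.
\item[(b)] Only finitely many $L(\lambda)$ are killed by $I$, and $I$ is the
annihilator of one of them.
\item[(c)] $I$ is locally closed.
\end{itemize}
\end{prop}
\proof Let $A=\cU/I$. A right ideal of $\Fr(A)$ has finite length. If it is
stable under left multiplication by $A$, then the regular elements of $A$ act on
it bijectively, so it is a two-sided ideal. Hence $\Fr(A)$ is a simple
$\cU$-$\Fr(A)$-bimodule. Its endomorphisms are given by its centre, which is
$\CC$.

Let $V$ be a finite dimensional weight module. A $U$-linear map $\phi:V\to A$
gives a bimodule map $V\otimes\Fr(A)\to\Fr(A)$, $v\otimes a\mapsto\phi(v)a$. The
source has finite length, so $\Hom_U(V,A)$ is finite dimensional. The matrix
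entries of each power of $\cL_X$ define an element of $\Hom_U(X^*\otimes X,A)$.
This proves (a).

Take $X=L(\nu)$ with highest weight vector $x$, and let $m_0$ be the generator of
$\cU/\cU\fn$. Proposition \ref{p:L}(a) gives
\begin{equation}\label{eq:top}
\cL_X(x\otimes m_0)=x\otimes m_0T_\nu.
\end{equation}
So $p(T_\nu)\in\HC(I)$. The weights $\nu$ with $L(\nu)$ finite dimensional
generate $\Lambda$. Hence the ideal $\HC(I)$ has finite codimension in $\cU^0$.
Let $\Sigma$ be its finite set of zeros. It contains every $\lambda$ with
$IL(\lambda)=0$.

The group $Q$ acts freely on the characters of $\Lambda$ by
$\lambda+\eta=\lambda\,\sigma(\eta,\cdot)$. Let $\cC$ be the category of
$A$-modules in which every vector is killed by some $\fn_k$. A vector killed by
$\fn$ is killed by $\HC(I)$. If $v$ is killed by $\fn_k$, the $e_iv$ are killed
by $\fn_{k-1}$. So by induction on $k$, every $M\in\cC$ is the sum of its
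generalised weight spaces for $\cU^0$, and its weights lie in $\Sigma-Q^+$.

Let $M_\Sigma$ be the sum of the generalised weight spaces with weight in
$\Sigma$. The functor $M\mapsto M_\Sigma$ is exact. It kills no nonzero $M$,
since such an $M$ has a nonzero vector killed by $\fn$. So $M_\Sigma$ generates
$M$. As $\Sigma$ is finite and $Q$ acts freely, there is an integer $k_0$,
independent of $M$, with $\fn_{k_0}M_\Sigma=0$. Therefore every object of $\cC$
is a sum of quotients of the single module $M^0=A/A\fn_{k_0}$.

The module $M^0$ belongs to $\cC$, and it is generated over $\cU^-$ by the finite
dimensional space $\cU^0\cU^+\cdot1$. So $M^0_\Sigma$ is finite dimensional, and
$M^0$ has finite length. Its composition factors are of the form $L(\lambda)$
with $\lambda\in\Sigma$. The product of their annihilators, in the order of a
composition series, kills $M^0$. It therefore kills every $A/A\fn_k$, and by
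Theorem \ref{th:sep} it is contained in $I$. Since $I$ is prime, it contains one
of these annihilators, and so is equal to it. This proves (b).

By (\ref{eq:null}) and (b), every primitive ideal containing $I$ is
$\Ann L(\lambda)$ for some $\lambda\in\Sigma$. Every prime is an intersection of
primitive ideals, so only finitely many primes contain $I$. This gives (c). \qed

\section{Representations}\label{s:rep}

It remains to change the Cartan group. We use a theorem of Moeglin, Rentschler
and Vonessen, in the form given by Lorenz \cite[Theorem 1]{Lor1},
\cite[Theorem 1]{Lor2}.

Let an affine algebraic group $H$ act rationally on an algebra, and let $P{:}H$
be the largest $H$-stable ideal contained in $P$. An $H$-prime ideal is
{\em $H$-rational} if the $H$-invariants in the extended centroid of the quotient
are scalars. The theorem has two parts.
\begin{itemize}
\item The map $P\mapsto P{:}H$ induces a bijection from the $H$-orbits of
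rational primes to the $H$-rational ideals.
\item A rational prime $P$ is locally closed if and only if $P{:}H$ is locally
closed among $H$-prime ideals.
\end{itemize}

Let $G\subset G'$ be Cartan groups with the same $T_i$. Put $\cA=\cU_G$,
$\cA'=\cU_{G'}$ and $H=\Hom(G'/G,\CC^*)$. Then $\cA'$ is a crossed product of
$\cA$ by $G'/G$, and $H$ acts on it by rescaling the group elements. The
$H$-stable ideals are the $I\cA'$ with $I$ a $G'$-stable ideal of $\cA$, and
$P{:}H=(P\cap\cA)\cA'$.

Suppose that every prime of $\cA$ is $Q$-graded, hence $G'$-stable. Then
$I\mapsto I\cA'$ is an order preserving bijection from the primes of $\cA$ to the
$H$-primes of $\cA'$. An $H$-invariant element of the extended centroid of
$\cA'/I\cA'$ is a bimodule map, defined on an $H$-stable ideal, that preserves
the grading by $G'/G$. Restriction to $\cA/I$ identifies these elements with the
$G'$-invariant elements of the centre of $\Fr(\cA/I)$. So
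\begin{equation}\label{eq:rat}
I\cA'\text{ is $H$-rational}\iff
\text{the centre of $\Fr(\cA/I)$ has only scalar $G'$-invariants.}
\end{equation}

\begin{theo}\label{th:main}
Let $\chi$ satisfy (\ref{eq:H}) and let $G$ be any Cartan group. For a prime
ideal $P$ of $\cU_G$, the following are equivalent:
\begin{itemize}
\item $P$ is primitive;
\item $P$ is the annihilator of a simple highest weight module $L(\lambda)$;
\item $P$ is rational;
\item $P$ is locally closed.
\end{itemize}
For such a $P$, the numbers $\lambda(T_i)$ take only finitely many values as
$\lambda$ runs over the characters with $PL(\lambda)=0$.

In particular, all this holds for $\cU_q(\fg)$, where $\fg$ is any basic
classical Lie superalgebra and $q$ is not a root of unity.
\end{theo}
\proof By (\ref{eq:null}), the equivalence follows once we show that a rational
prime is locally closed and of the form $\Ann L(\lambda)$. The assertions pass to
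quotients, and $\cU_G$ is a quotient of $\cU_{G\times Q}$. So we treat first
$\cA'=\cU_{G\times\Lambda}$ and then $\cU_{G\times Q}$.

Apply the discussion above to $\cU\subset\cA'$. All ideals of $\cU$ are graded. A
central element of $\Fr(\cU/I)$ commutes with the $T_\nu$, so multiplication by
it preserves degrees, and it is $G$-invariant. Let $P$ be a rational prime of
$\cA'$. By (\ref{eq:rat}), $I=P\cap\cU$ is rational. By Proposition
\ref{p:duflo}, $I$ is locally closed and equals some $\Ann L(\lambda)$. So $P$ is
locally closed.

Extend $\lambda$ to a character $\lambda'$ of $G\times\Lambda$. The ideal
$\Ann L(\lambda')$ is rational and meets $\cU$ in $I$, so $P$ lies in its
$H$-orbit. Twisting by $H$ only changes the choice of $\lambda'$. Hence $P$ is
the annihilator of a simple highest weight module.

Now let $\cA=\cU_{G\times Q}$, so that $\cA'$ is a skew Laurent extension of
$\cA$. We claim that every prime $I$ of $\cA$ is graded. The largest graded ideal
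$I_0\subset I$ is prime, and so is $I_0\cA'$. The latter is an intersection of
primitive ideals. By the case just treated, $\cA/I_0$ acts faithfully on some
family of modules $L(\lambda)$.

Suppose $I\ne I_0$. Take a nonzero $a=a_1+\dots+a_m\in I/I_0$ with the least
possible number $m$ of homogeneous components; then $m\ge2$. For homogeneous $x$,
the element $axa_1-a_1xa$ lies in $I/I_0$ and has fewer components, so it
vanishes. Thus $a_2xa_1=a_1xa_2$ for all $x$.

Let $v$ be a homogeneous vector with $a_1v\ne0$ in one of our modules
$L(\lambda)$. The vectors $a_1v$ and $a_2v$ have different degrees. By the
density theorem we can choose $x$ with $xa_2v=0$ and $xa_1v$ arbitrary, so $a_2$
kills this module. Hence $a_2\cA a_1$ kills the whole family. This contradicts
the primeness of $I_0$, and proves the claim.

Let $I$ be a rational prime of $\cA$. By (\ref{eq:rat}), $I=P\cap\cA$ for some
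rational prime $P$ of $\cA'$. We know that $P$ is locally closed and of the form
$\Ann L(\lambda)$. Hence $I$ is locally closed, and it is the annihilator of the
restriction of $L(\lambda)$ to $\cA$.

Finally, let $\nu\in Q$ be such that $X=L(\nu)$ is finite dimensional. The
entries of $\cL_X$ lie in $\cU_Q$. Proposition \ref{p:duflo}(a), applied to
$P\cap\cU$, gives a nonzero polynomial $p$ with $p(\cL_X)\in\End(X)\otimes I$. By
(\ref{eq:top}), $IL(\lambda)=0$ implies $p(\lambda(T_\nu))=0$. These $\nu$
generate $Q$, and the finiteness statement follows. \qed

When the $T_i$ generate a subgroup of finite index in $G$, the map
$\lambda\mapsto\Ann L(\lambda)$ is therefore a surjection onto the primitive
spectrum with finite fibres. We have not described these fibres, nor the
inclusions between primitive ideals.

The condition $q_\beta\ne1$ cannot be dropped. For $n=1$ and $\chi=1$, sending
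all the generators of $U(\chi)$ to $1$ gives a representation whose kernel is not
graded, whereas every $\Ann L(\lambda)$ is graded.

Nor can the Serre relations be weakened at roots of unity. The algebra of
\cite{AB} corresponds to $n=1$ and $q_{11}=-q$. If $-q$ has finite order $l'$,
the Serre relations are $e^{l'}=f^{l'}=0$. These are exactly the relations that
the periodic representations violate.

\end{document}
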